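\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Minus class numbers in extensions of CM-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11R29; Secondary 11R37}

\begin{document}

\begin{abstract}
For CM-fields $K\subseteq L$, Lemmermeyer showed that the denominator of
$h^-(L)/h^-(K)$ is a power of $2$, and Okazaki, extending a theorem of Horie,
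showed that it divides $4$. We determine all pairs for which it equals $4$
(Theorem~\ref{T1}). In particular, $h^-(K)\mid 2h^-(L)$ unless $K^+$ has odd
narrow class number and exactly three finite primes ramify in $K/K^+$. If a real
subfield of $K$ has a narrow class group of $2$-rank at least $4$, then
$h^-(K)\mid h^-(L)$ for every $L$ (Theorem~\ref{T2}). More precisely, among
extensions of even degree in which $K^+$ has narrow $2$-rank $\rho$, the least
$2$-adic valuation of $h^-(L)/h^-(K)$ is $-2$ for $\rho=0$, $-1$ for
$\rho=1,2,3$, and $\rho-4$ for $\rho\ge4$. We also give a necessary and
sufficient condition for $h^-(K)\mid h^-(L)$ when $L/K$ has no quadratic
subextension (Theorem~\ref{T3}).
\end{abstract}

\maketitle

\section{Notation}

Throughout, $K\subseteq L$ are CM-fields with maximal real subfields $F$ and $E$,
$n=(L:K)$, and $\sigma$ is complex conjugation. Primes are finite primes, and
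``unramified'' imposes no condition at infinity. We call an element $\psi$ of
$F^\times/F^{\times2}$ a \emph{radical} of $F$ and identify it with the character of
$F(\sqrt\psi\,)/F$. A radical is \emph{positive} or \emph{negative} if it is totally
so, and it is a \emph{unit} if it is represented by a unit. For a totally real
field $F$:
\begin{itemize}
\item $\rho(F)$ is the $2$-rank of the narrow class group;
\item $U(F)$ is the group of unramified radicals;
\item $V(F)$ is the group of positive radicals with even valuation at every prime;
\item $t(\psi)$ is the number of primes at which $\psi$ is ramified;
\item $S(\psi)$ is the group of radicals $\xi$ such that, at each prime, $\xi$ or
      $\xi\psi$ is unramified;
\item $F^1$ is the maximal totally real unramified abelian $2$-extension of $F$.
\end{itemize}
For the CM-field $K=F(\sqrt\chi\,)$:
\begin{itemize}
\item $h^-(K)=h(K)/h(F)$, and $W_K$ is the group of roots of unity;
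\item $2^{q(K)}$ is Hasse's unit index $Q(K)$, $2^{k(K)}$ is the order of the kernel of
      $j:\Cl(F)\to\Cl(K)$, and $\eps(K)=q(K)+k(K)$;
\item $A(K)$ is the Sylow $2$-subgroup of $\Cl(K)/j\Cl(F)$, and $2^{c(K)}$ is its order;
\item $\nu(K)=\ord_2(h^-(K)/Q(K))=c(K)-\eps(K)$;
\item $S^+(K)$ is the group of positive radicals in $S(\chi)$, and $a(K)$ is its
      dimension over $\F_2$;
\item $\eta_K$ is the radical $N_{K/F}\beta$, where $\zeta=\beta^{1-\sigma}$ generates
      the Sylow $2$-subgroup of $W_K$. Thus $\eta_K=-\chi$ if $\chi\neq-1$, and
      $\eta_K=2+\zeta+\zeta^{-1}$ if $\chi=-1$. It is positive and nontrivial.
\end{itemize}
For the extension $L/K$:
\begin{itemize}
\item $\delta(L/K)=\ord_2(h^-(L)/h^-(K))$;
\item $Y$ is the group of radicals of $F$ that become trivial in $E$;
\item $s=\dim Y$ and $u=u(L/K)=\dim(Y\cap S^+(K))$;
\item $B(L/K)$ is the kernel of the norm $A(L)\to A(K)$, and $2^b$ is its order.
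\end{itemize}

We call $L/K$ a \emph{step} if $n=2$ or $s=0$. Every extension of CM-fields is a tower of
steps. It is well known that $\dim U(F)=\dim V(F)=\rho(F)$ (see \cite{L2}), and that
positive radicals in $U(F)$ lie in $V(F)$. If the $2$-class group of a field is cyclic,
in the wide or the narrow sense, then the corresponding $2$-class field has odd class
number in the same sense.

\section{Unit index and genus theory}

The facts in this section are known or routine. Part a) below restates Lemmermeyer's
theorem on the unit index \cite[Theorem 1]{L1}, and part e) restates Louboutin's class
number relation \cite[Proposition 2]{L1}. Combining that relation with class field
theory is also the method of Okazaki \cite{O1,O2}.

\begin{prop}\label{P1}
Let $K=F(\sqrt\chi\,)$, $\rho=\rho(F)$ and $V=V(F)$.
\begin{enumerate}
\item[a)] $\eps(K)=1$ if $\eta_K\in V$, and $\eps(K)=0$ otherwise; $q(K)=1$ if and only if
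 $\eta_K$ is a unit. If $\eta_K\notin Y$, then $\eta_L=\eta_K$ in $E$.
\item[b)] $\eta_K$ has odd valuation only at primes ramified in $K$; so $\eps(K)=1$ if
 $t(\chi)=0$. The ramified primes generate an elementary subgroup of $A(K)$ of rank
 $t(\chi)-1+\eps(K)$. If $\eps(K)=0$, the relation is the product of those at which
 $\eta_K$ has odd valuation.
\item[c)] $A(K)/A(K)^2$ is dual to $S(\chi)/\langle\chi\rangle$. Hence $\nu(K)\ge\rho-2$,
 and $\nu(K)\ge\rho-\eps(K)$ if $t(\chi)>0$.
\item[d)] $k(K)\le a(K)$. If $\eps(K)=1$, then $-\chi\in V$. If $-\chi\in V$, then
 $a(K)\le\rho$.
\item[e)] Let $L=K(\sqrt\psi\,)$ with $\psi\ne1$ positive, and $K'=F(\sqrt{\chi\psi}\,)$.
 Put $z=1$ if $\eta_K=\eta_{K'}$ (both are then equal to $\psi$), and $z=0$ otherwise.
 Then $\nu(L)-\nu(K)=\nu(K')-1+z$, that is,
 \begin{equation}\label{E1}
 \delta(L/K)=\nu(K')-1+z+q(L)-q(K).
 \end{equation}
\end{enumerate}
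Assume from here on that $\rho=0$, so that $\eps(K)=0$.
\begin{enumerate}
\item[f)] Each radical $\psi$ is uniquely a product of $t(\psi)$ radicals, its
 \emph{components}, each ramified at a single prime of its own. They form a basis of
 $S(\psi)$. So $A(K)$ has rank $t(\chi)-1$, and $a(K)\le t(\chi)-1$. If $\psi\ne1$ is
 positive, then $\rho(F(\sqrt\psi\,))=t(\psi)-1$.
\item[g)] Let $\chi$ have two components $\chi_1,\chi_2$, ramified at $\fp_1,\fp_2$, with
 $\chi_2$ positive. Then $\nu(K)\ge1$, with equality if and only if $\fp_1$ is inert in
 $F(\sqrt{\chi_2}\,)$.
\item[h)] In e), let $\psi\in S^+(K)$. Then $\eta_{K'}$ has odd valuation at a prime where
 $\psi$ is unramified, $\eps(L)=0$, and $\delta(L/K)=\nu(K')-1$.
\end{enumerate}
\end{prop}

\begin{proof}
a) Only the last claim needs proof. Since $\eta_K=\beta^2/\zeta$, the root of unity $\zeta$
is a square in $L$ if and only if $\eta_K\in Y$.

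b) The ideal $(\beta)$ is $\sigma$-invariant, so it is an ideal of $F$ times a product of
distinct ramified primes. These lie above the primes where $\eta_K$ has odd valuation.
If $(\gamma)$ is any $\sigma$-invariant principal ideal, then $\gamma^{1-\sigma}\in W_K$,
and therefore
\begin{equation}\label{E2}
\gamma\in\beta^{\mathbb Z}\,W_K\,F^\times .
\end{equation}
So there are no further relations.

c) A quadratic character of $A(K)$ is $\sigma$-invariant, hence of the form
$\psi\circ N_{K/F}$ for an idele class character $\psi$ of $F$. Triviality on the ideles of
$F$ means $\psi^2=1$, and being unramified means $\psi\in S(\chi)$. The inequalities follow
from $S(\chi)\supseteq\langle U(F),\chi\rangle$.

d) If $k(K)=1$, then $h(F)$ is even, so $U(F)$ contains a positive radical $\ne1$. The
second claim follows from a). If $-\chi\in V$, all elements of $S(\chi)$ have even
valuations, so $S^+(K)\subseteq V$.

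e) The class number relation reads
$$\frac{h^-(L)}{Q(L)|W_L|}=\frac{h^-(K)}{Q(K)|W_K|}\cdot\frac{h^-(K')}{Q(K')|W_{K'}|}.$$
The $2$-part of $|W_L|/(|W_K||W_{K'}|)$ is $\frac12$, unless one of $K,K'$ is
$F(\sqrt{-1}\,)$ and its radical $\eta$ equals $\psi$. This exception is the case $z=1$, and
there the $2$-part is $1$.

f) The narrow class number is odd and totally positive units are squares. So every
quadratic character of $\prod_\fp\OO_\fp^\times$ extends uniquely to a quadratic idele class
character, which gives the components. The group $\Gal(F(\sqrt\psi\,)/F)$ acts by inversion
on the narrow $2$-class group of $F(\sqrt\psi\,)$. Thus each unramified quadratic extension
of $F(\sqrt\psi\,)$ is normal over $F$. It is not cyclic over $F$, as the inertia group at a
ramified prime shows. So $U(F(\sqrt\psi\,))\simeq S(\psi)/\langle\psi\rangle$.

g) The group $A(K)$ is cyclic and nontrivial. As $\chi_2\notin V=1$, the radical
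$\eta_K=-\chi$ has odd valuation at $\fp_2$. By b), the prime above $\fp_1$ represents the
element of order $2$. It generates $A(K)$ if and only if $\chi_2(\fp_1)=-1$.

h) Since $V=1$, the radical $\eta_{K'}$ has odd valuation at some prime. There $\chi\psi$ is
ramified, so $\psi\in S(\chi)$ is unramified. Hence $\eta_{K'}\ne\psi$, $z=0$ and
$\eta_L=\eta_{K'}\notin V(E)$.
\end{proof}

\section{The norm map}

As in \cite[Sect.~3]{L1}, we compare the kernel and the cokernel of the norm. Part a) of
the next proposition is a variant of the argument given there. Part b) is the lower bound
for the kernel on which the later sections depend.

\begin{prop}\label{P2}
\begin{enumerate}
\item[a)] The odd part of $h^-(K)$ divides $h^-(L)$. We have $c(L)-c(K)=b-u$ and
 $b\ge a(L)-a(K)+u$. Consequently
 \begin{equation}\label{E3}
 \delta(L/K)=b-u+k(K)-k(L)\ge-a(K).
 \end{equation}
\item[b)] Let $n$ be even, and let $\overline V$ be the image of $V(F)$ in
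 $E^\times/\langle\eta_L\rangle E^{\times2}$. Then $b\ge\dim\overline V-1+\eps(L)$.
\end{enumerate}
\end{prop}

For b) we need a way of producing classes of order $2$. If $[\fA]\in A(L)$ has order at
most $2$, then $\fA^{1-\sigma}\fa=(\gamma)$ for an ideal $\fa$ of $E$ and some $\gamma\in L$.
Put
$$\iota([\fA])=N_{L/E}\gamma\in E^\times/\langle\eta_L\rangle E^{\times2}.$$
This is a well defined homomorphism. Indeed, if $\fA$ is $(\xi)$ times an ideal of $E$, then
$\gamma/\xi^{1-\sigma}$ generates a $\sigma$-invariant ideal, and \eqref{E2} applies. The
primes ramified in $L/E$ lie in the kernel of $\iota$.

Let $T_1$ be the set of primes $\fp$ ramified in $K/F$ such that $e(\fq/\fp)$ is even for
all primes $\fq\mid\fp$ of $E$. Let $T_2$ be the set of the other primes ramified in $K/F$.
For $\fp\in T_1\cup T_2$, let $\fP$ be the prime of $K$ above $\fp$.

\begin{lem}\label{L1}
Let $n$ be even. Suppose that $\alpha\in F$ is totally positive, has even valuation outside
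$T_1$, and is a local norm from $K$ at each prime of $T_2$. Then there is an $x\in A(L)$ with
$$x^2=1,\qquad\iota(x)=\alpha,\qquad N_{L/K}x=\prod_{\fp\in T_1}[\fP]^{v_\fp(\alpha)n/2}.$$
\end{lem}

\begin{proof}
Put $K_\fp=K\otimes_FF_\fp$, $L_\fq=L\otimes_EE_\fq$ and $n_\fq=(E_\fq:F_\fp)$. Call an element
of $K_\fp$ (of $L_\fq$) \emph{flat} if it is a unit times an element of $F_\fp^\times$ (of
$E_\fq^\times$).

Let $\fq\mid\fp\in T_1$, and let $\alpha_0$ be a unit of $F_\fp$. We claim that there are a
unit $\gamma_0\in L_\fq$ and a flat $y\in K_\fp$ with
$$N_{L/E}\gamma_0=\alpha_0,\qquad N_{L/K}\gamma_0=\alpha_0^{n_\fq/2}y^{1-\sigma}.$$
By local class field theory, $\alpha_0$ is a norm from $K_\fp\otimes F'$ to $F'$ whenever
$(F':F_\fp)$ is even. By Hilbert 90, the first equation implies the second for some
$y\in K_\fp^\times$. It remains to make the valuation of $y$ even. Let $f$ be the residue
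degree of $\fq/\fp$.
\begin{enumerate}
\item[1.] $f$ is even. Choose $\gamma_0\in K_\fp F'$, where $F'\subseteq E_\fq$ is the unramified
 quadratic extension of $F_\fp$. Then we may take for $y$ an $(n_\fq/2)$-th power, and
 $4\mid n_\fq$.
\item[2.] $f$ is odd and $\chi$ is ramified over $E_\fq$. If $y$ has odd valuation, multiply
 $\gamma_0$ by $\Pi^{1-\sigma}$, where $\Pi$ is a uniformizer of $L_\fq$. This changes the
 valuation of $y$ by $f$.
\item[3.] $f$ is odd and $\chi$ is unramified over $E_\fq$. Then there is an unramified,
 possibly trivial, radical $\chi'$ of $F_\fp$ with
 $F'=F_\fp(\sqrt{\chi\chi'}\,)\subseteq E_\fq$. The algebra $K_\fp\otimes F'$ contains the
 unramified quadratic algebra $F_\fp[\sqrt{\chi'}\,]$. Choose for $\gamma_0$ a unit of norm
 $\alpha_0$ in the latter. Its norm from $K_\fp\otimes F'$ to $K_\fp$ is also $\alpha_0$, so
 $y=1$ will do.
\end{enumerate}

For $\fp\notin T_1$, choose a flat $g_\fp\in K_\fp$ of norm $\alpha$ and put $\gamma_\fq=g_\fp$.
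For $\fp\in T_1$, choose $g_\fp\in K_\fp$ such that $\alpha_0=\alpha/N_{K/F}g_\fp$ is a unit, and
put $\gamma_\fq=g_\fp\gamma_0$. In all cases $\gamma_\fq$ is flat in $L_\fq$ (for $\fp\in T_1$
because $e(\fq/\fp)$ is even), and
$$N_{L/E}\gamma_\fq=\alpha,\qquad
\prod_{\fq\mid\fp}N_{L/K}\gamma_\fq=\alpha^{n/2}(g_\fp^{n/2}y_\fp)^{1-\sigma}$$
with $y_\fp$ flat. By Hasse's norm theorem $\alpha=N_{L/E}\gamma$ for some $\gamma\in L$. Write
$\gamma=\gamma_\fq\xi_\fq^{1-\sigma}$, where the $\xi_\fq$ form an idele $\xi$. Let $\fA$ be the
ideal of $\xi$ and put $x=[\fA]$. Then $(\gamma)=\fa\fA^{1-\sigma}$ for an ideal $\fa$ of $E$,
so $x^2=1$ and $\iota(x)=\alpha$.

By Hilbert 90, $N_{L/K}\gamma=\alpha^{n/2}\lambda^{1-\sigma}$ with $\lambda\in K$. Comparing with
the local formula, we see that $\lambda^{-1}g_\fp^{n/2}y_\fp(N_{L/K}\xi)_\fp$ lies in $F_\fp$ for
every $\fp$. This gives the stated value of $N_{L/K}x$.
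\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
a) Let $\xi$ be a character of $\Cl(K)/j\Cl(F)$ with class field $N$. Then $N/F$ is normal, and
$\sigma$ acts on $\Gal(N/K)$ by inversion. Suppose that $\xi\circ N_{L/K}$ lies in $S^+(L)$.
Then $N$ is contained in a CM-field, so $\sigma$ is central in $\Gal(N/F)$. Hence $\xi^2=1$,
and $\xi\in S^+(K)$.

It follows that the dual of the norm has kernel $Y\cap S^+(K)$, and that its cokernel
contains $S^+(L)$ modulo the image of $S^+(K)$. This proves the claims, since
$k(L)\le a(L)$.

b) For $\fp\in T_2$, the ideal $\fP\OO_L$ is an ideal of $E$ times a nonempty product of
distinct primes above $\fp$ that ramify in $L/E$. Its norm $\fP^n$ is trivial in $A(K)$.
By Proposition \ref{P1}.b),
\begin{equation}\label{E4}
\dim\big(B(L/K)\cap\ker\iota\big)\ge|T_2|-1+\eps(L).
\end{equation}
The elements of $V(F)$ that are local norms at all primes of $T_2$ form a subgroup of
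codimension at most $|T_2|$. By Lemma \ref{L1} they are values of $\iota$ on $B(L/K)$. So these
values span a space of dimension at least $\dim\overline V-|T_2|$. Adding the two bounds
gives b).
\end{proof}

\begin{cor}\label{C1}
If $n$ is odd, then $\nu(L)\ge\nu(K)$ and $\delta(L/K)\ge0$. If $n$ is even, then
$\nu(L)-\nu(K)\ge\rho(F)-1-2s$. If $n$ is even and $s=0$, then also
$\delta(L/K)\ge\rho(F)-1$.
\end{cor}

\begin{proof}
We have $\nu(L)-\nu(K)=b-u-\eps(L)+\eps(K)$. If $s=0$, then $u=0$ and $\eta_L=\eta_K$, so
$q(L)\ge q(K)$. If $n$ is odd, taking norms shows that $\eps(L)=\eps(K)$.

Let $n$ be even. The kernel of $V(F)\to\overline V$ has dimension at most $s+1$. Equality
requires that $Y\subseteq V(F)$ and that $\eta_L$ come from $V(F)$, and then $\eta_K\in V(F)$.
Thus $\dim\overline V\ge\rho(F)-s-\eps(K)$. Now apply Proposition \ref{P2}.b) and $u\le s$.
\end{proof}

The divisibility for odd $n$ is well known; see \cite[Corollary 1]{L1}.

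\section{Okazaki's theorem $h^-(K)\mid4h^-(L)$}

Lemmermeyer \cite[Theorem 2]{L1} proved that $h^-(K)$ divides $h^-(L)$ times a power of $2$
that depends on capitulation in $L/E$ and on the unramified abelian subextensions of $L/K$
and $E/F$. The uniform bound $h^-(K)\mid4h^-(L)$ is due to Horie \cite{Ho} for abelian fields
and to Okazaki \cite[Theorem 1]{O1} in general. It is the form used in work on the class
number one problem, for instance in \cite{HS}. We now find all cases in which the factor $4$
is needed. The proof does not use Okazaki's bound.

Call $K=F(\sqrt\chi\,)$ \emph{critical} if $\rho(F)=0$, $t(\chi)=3$ and $a(K)=2$. The last
condition says that each of the three components $\chi_1,\chi_2,\chi_3$ of $\chi$ is positive or
negative. We number them so that $\chi_1$ is negative, and let $\fp_1,\fp_2,\fp_3$ be the
corresponding primes. Let $H$ be the narrow Hilbert $2$-class field of the totally real field
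$F_1=F(\sqrt{\chi_2\chi_3}\,)$. It is cyclic over $F_1$ by Proposition \ref{P1}.f). Call a
critical field $K$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
\item[(I)] $\chi_2$ and $\chi_3$ are negative;
\item[(II)] $\chi_2$ and $\chi_3$ are positive, $\fp_1$ is inert in both $F(\sqrt{\chi_2}\,)$ and
 $F(\sqrt{\chi_3}\,)$, and $H$ is totally complex.
\end{enumerate}
In either case every complex conjugation acts on $H$ as the unique involution of
$\Gal(H/F_1)$. So $H$ and $K^*=KH$ are CM-fields. In case (I) this involution is nontrivial on
the quadratic subextension $F_1(\sqrt{\chi_2}\,)$. Hence $H=F(\sqrt{\chi_2},\sqrt{\chi_3}\,)$, and
$K^*$ does not depend on the numbering.

\begin{thm}\label{T1}
Let $K\subseteq L$ be CM-fields. Then
$$h^-(K)\mid2h^-(L)$$
unless $K$ is exceptional and $L\supseteq K^*$. In that case $4h^-(K^*)/h^-(K)$ is an odd integer
and $h^-(K^*)\mid h^-(L)$. Hence $h^-(L)/h^-(K)$ has denominator $4$ if and only if $K$ is
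exceptional, $L\supseteq K^*$, and $h^-(L)/h^-(K^*)$ is odd.
\end{thm}

The proof requires a lemma on capitulation and a proposition that reduces the problem to
critical fields.

\begin{lem}\label{L2}
Let $L=K(\sqrt\psi\,)$ be quadratic over $K$, and suppose that $c(L)<c(K)$. Then every
$\theta\in V(F)$ is a unit in $E$.
\end{lem}

\begin{proof}
Write $\rho=\rho(F)$ and $V=V(F)$. By Proposition \ref{P2}.a) we have $u=1$ and $b=0$. So
Proposition \ref{P1}.e) gives
\begin{equation}\label{E5}
\nu(K')+z+\eps(L)=\eps(K).
\end{equation}
Assume that $\theta$ is not a unit in $E$. Then $\theta\ne1,\psi$, and $h(F)$ is even. Let
$\omega\ne1$ be a positive radical in $U(F)$. Since $S(\chi\psi)$ contains $\omega$ and $\chi\psi$,
we have $\nu(K')\ge1-\eps(K')\ge0$.

Suppose that $\eps(L)=0$. Then $t(\chi\psi)>0$, and whichever of $\eta_K,\eta_{K'}$ lies in $V$
must equal $\psi$. If neither lies in $V$, then $\nu(K')\ge1$ and $\eps(K)=0$, contradicting
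\eqref{E5}. Otherwise $\psi\in V$, so $\rho\ge2$ and $\nu(K')\ge2-\eps(K')$. Then \eqref{E5} forces
$\eps(K)=\eps(K')=1$ and $z=0$, although $\eta_K=\eta_{K'}=\psi$.

Hence $\eps(L)=1$, and \eqref{E5} gives $\eps(K)=1$, $\nu(K')=0$ and $\eps(K')=1$. So $-\chi$ and
$-\chi\psi$ lie in $V$, whence $\psi\in V$ and $\rho\ge2$. By Proposition \ref{P1}.c), $\rho=2$ and
$t(\chi\psi)=0$. Thus $V=\langle\psi,\theta\rangle$ and $U(F)=\langle\omega,\chi\psi\rangle$, and the
$2$-class group of $F$ is cyclic. Moreover $a(L)\le b+a(K)-u\le1$, so the $2$-class group of $E$
is cyclic too.

If $E^1=EF^1$, then $N_{E/F}$ is injective on $2$-class groups. For $(\theta)=\fb^2$, the ideal
$\fb\OO_E$ has principal norm and is therefore principal. This contradicts our assumption.

So there is a field $N\subseteq E^1$ with $(N:EF^1)=2$. It is cyclic over $E$ and normal over $F$.
As $h(F^1)$ is odd, $E\not\subseteq F^1$. Hence $\omega\ne\psi$ and $V=\langle\psi,\omega\rangle$.
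For the same reason some prime ramifies in $EF^1/F^1$. Its inertia group shows that $N/F^1$ is
biquadratic, so $N=EF^1(\sqrt\lambda\,)$ with $\lambda\in F^1$. At each prime $\lambda$ or
$\lambda\psi$ is unramified, so $\lambda$ has even valuations. Since $h(F^1)$ is odd, we may take
$\lambda$ to be a unit.

Let $g$ generate $\Gal(N/E)$, and put $\mu=\prod_ig^i(\sqrt\lambda\,)$, where $0\le i<(EF^1:E)$. Then
$g\mu=-\mu$, so $E(\mu)$ is the quadratic subextension $E(\sqrt\omega\,)$ of $N/E$. Since
$\mu^2=N_{EF^1/E}\lambda$, the radical $\omega$ is a unit in $E$. So is
$\theta\in\omega\langle\psi\rangle$, a contradiction.
\end{proof}

\begin{prop}\label{P3}
If $\delta(L/K)\le-2$, then $K$ is critical, $u(L/K)=2$ and $\delta(L/K)=-2$.
\end{prop}

\begin{proof}
We use induction on $n$, and write $\rho=\rho(F)$ and $V=V(F)$. By \eqref{E3} we have $u\ge1$ and
$a(K)\ge2$, and it suffices to show that $K$ is critical with $u=2$. For $1\ne\psi\in Y$ put
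$K_\psi=K(\sqrt\psi\,)$ and $K'_\psi=F(\sqrt{\chi\psi}\,)$. Proposition \ref{P1} gives:
\begin{enumerate}
\item[(i)] if $\rho\le1$, then $-\chi\notin V$ and $q(K)=0$;
\item[(ii)] if $\rho=0$, then $t(\chi)\ge3$;
\item[(iii)] if $\nu(K'_\psi)\le0$, then $\rho\le2$, and we have $t(\chi\psi)=1$, or
 $-\chi\psi\in V$, or $t(\chi\psi)=0$, according as $\rho=0$, $1$ or $2$.
\end{enumerate}

\medskip\noindent
1. \emph{$\delta(K_\psi/K)\ge0$ for some $\psi$.} By induction $K_\psi$ is critical,
$u(L/K_\psi)=2$ and $\delta(K_\psi/K)=0$. Since $\rho(F(\sqrt\psi\,))=0$, we have
$U(F)\subseteq\{1,\psi\}$. So $\rho\le1$, and \eqref{E1} gives $\nu(K'_\psi)\le1$.

If $\rho=1$, then $\psi\in U(F)\cap V$. Thus $-\chi\psi\notin V$ and $\eps(K'_\psi)=0$, while
$S(\chi\psi)=S(\chi)$ has dimension at least $3$. This gives $\nu(K'_\psi)\ge2$, which is false.

So $\rho=0$, $t(\psi)=1$ and $t(\chi\psi)\le2$. Hence $t(\chi)=3$ and $K$ is critical. The group
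$S^+(K)$ maps into $S^+(K_\psi)$, which becomes trivial in $E$. So $u=2$.

\medskip\noindent
2. \emph{$\delta(K_\psi/K)<0$ for all $\psi$, and $s\ge2$.} By \eqref{E1}, each $\psi$ satisfies
either $\nu(K'_\psi)\le0$ or
\begin{equation}\label{E6}
\nu(K'_\psi)=1,\qquad z=0,\qquad q(K)=1,\qquad q(K_\psi)=0.
\end{equation}
The second alternative forces $\psi=\eta_K$. Choose distinct nontrivial $\psi_1,\psi_2\in Y$
different from $\eta_K$, and put $\psi_3=\psi_1\psi_2$. Then $\rho\le2$ by (iii), and $\chi$ is the
product of the three radicals $\chi\psi_i$.

If $\rho=0$, each $\chi\psi_i$ is ramified at a single prime. By (ii) they are the components of
$\chi$. So $K$ is critical and $u=2$.

If $\rho=1$, each $-\chi\psi_i$ lies in $V$. Hence so does $-\chi$, contradicting (i).

If $\rho=2$, then $U(F)=\{1,\chi\psi_1,\chi\psi_2,\psi_3\}$. So $\chi\psi_3$ is ramified, and
\eqref{E6} holds for $\psi_3$. Proposition \ref{P1}.c) shows that the radical $\eta'$ of
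$K'_{\psi_3}$ lies in $V$, and $\eta'\ne\eta_K=\psi_3$ because $z=0$. The $2$-class group of $F$ is
cyclic. By Hilbert's Theorem 94, its element of order $2$ capitulates in $F(\sqrt{\psi_3}\,)$. So
$\eta'$ becomes a unit there, and $q(K_{\psi_3})=1$. This contradicts \eqref{E6}.

\medskip\noindent
3. \emph{$Y=\{1,\psi\}$ and $\delta(K_\psi/K)<0$.} By \eqref{E3}, $u=1$, $b=0$ and $k(L)=1$. Since
$c(L)<c(K)$, some step in a tower from $K$ to $L$ decreases $c$. By Proposition \ref{P2}.a) this
step is quadratic. By Lemma \ref{L2}, every element of $V$ is a unit in $E$. On the other hand
$\overline V$ is trivial by Proposition \ref{P2}.b), and $\eta_L$ is not a unit. Hence
$V\subseteq\{1,\psi\}$.

Now $q(K)=0$ by (i), so $\nu(K'_\psi)\le0$. If $\rho=1$, then $\psi$ and $-\chi\psi$ lie in $V$,
contradicting (i). So $\rho=0$. As $\psi\in S^+(K)$, the radical $\chi\psi$ is a component of
$\chi$, ramified at $\fp_1$ say, and $\psi$ is ramified at two other primes $\fp_2,\fp_3$ at least.
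By Proposition \ref{P1}.h), the radical $\eta'$ of $K'_\psi$ has odd valuation at $\fp_1$, and
$\eps(K_\psi)=0$. Since $\eta'\notin Y$, we have $\eta_L=\eta'$. Since $\eps(L)=1$, the degree
$(L:K_\psi)$ is even.

We have $B(L/K_\psi)\subseteq B(L/K)=1$. By Proposition \ref{P2}.b) for $L/K_\psi$, every element of
$V(F(\sqrt\psi\,))$ becomes $1$ or $\eta'$ in $E$. Apply this to totally positive generators
$\pi_2,\pi_3$ of odd powers of $\fp_2,\fp_3$. As radicals of $F$ they lie in
$\langle\psi,\eta'\rangle$. The valuation at $\fp_1$ then shows that $\pi_2=\psi=\pi_3$, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Propositions \ref{P2}.a) and \ref{P3}, it suffices to prove two claims for critical $K$:
\begin{enumerate}
\item[(A)] if $K$ is exceptional, then $\delta(K^*/K)=-2$;
\item[(B)] if $\delta(L/K)=-2$, then $K$ is exceptional and $L\supseteq K^*$.
\end{enumerate}
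Indeed, (A) gives $\delta(L/K^*)=\delta(L/K)+2\ge0$ whenever $L\supseteq K^*$.

First let $\chi_2,\chi_3$ be negative. Then $K^*$ is obtained by adjoining to $K$ the square roots of
$S^+(K)$, so (B) follows from $u=2$. By Proposition \ref{P1}.h), the field $K_1=KF_1$ satisfies
$\delta(K_1/K)=-1$ and $\eps(K_1)=0$. The extension $H/F_1$ is unramified and $\rho(F_1)=1$, so
$\eps(H)=1$ and $\nu(H)=-1$. Formula \eqref{E1} for $K^*=K_1H$ has $z=0$ and gives
$\delta(K^*/K_1)\le-1$. Together with Proposition \ref{P3} this proves (A).

Now let $\chi_2,\chi_3$ be positive. We use induction on $(H:F)$. Put
$$\widetilde F=F(\sqrt{\chi_2}\,),\qquad\widetilde K=K\widetilde F=\widetilde F(\sqrt{\chi_1\chi_3}\,),
\qquad M=F(\sqrt{\chi_2},\sqrt{\chi_3}\,).$$
Then $\rho(\widetilde F)=0$. Since $H/F_1$ is cyclic and contains $M$, the field $H$ is also the narrow
Hilbert $2$-class field of $M=\widetilde F(\sqrt{\chi_3}\,)$. By Proposition \ref{P1}.g) and h) we have
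$\delta(\widetilde K/K)\ge0$, with equality if and only if $\fp_1$ is inert in $F(\sqrt{\chi_3}\,)$.

Suppose that $\delta(L/K)=-2$. Then $u=2$, so $L\supseteq\widetilde K$. By Proposition \ref{P3},
$\delta(\widetilde K/K)=0$, $\delta(L/\widetilde K)=-2$, and $\widetilde K$ is critical. So $\fp_1$ is
inert in $F(\sqrt{\chi_3}\,)$, and by symmetry in $\widetilde F$. Therefore $\fp_3$ splits in
$\widetilde F$, and the three components belonging to $\widetilde K$ are $\chi_1$ and the two components
of $\chi_3$. Thus $K$ and $\widetilde K$ have the same field $H$. By induction, or by the first case,
$H$ is totally complex and $L\supseteq\widetilde KH=KH$. This proves (B).

Finally suppose that $K$ satisfies (II). Then $\delta(\widetilde K/K)=0$. As $H\ne M$, we have
$\rho(M)=1$. By Proposition \ref{P1}.f), $\chi_3$ has two components $\chi_2',\chi_3'$ over
$\widetilde F$. The field $M(\sqrt{\chi_2'}\,)\subseteq H$ is totally real or CM, so $\widetilde K$ is
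critical, with the same field $H$. The prime $\fp_1$ splits in $F_1$. Its factors are inert in
$M/F_1$, hence in the cyclic extension $H/F_1$. It follows that the prime $\fp_1\OO_{\widetilde F}$
splits in $M$ and is inert in $\widetilde F(\sqrt{\chi_2'}\,)$ and $\widetilde F(\sqrt{\chi_3'}\,)$. So
$\widetilde K$ is exceptional. By induction, or by the first case, $\delta(KH/\widetilde K)=-2$. This
proves (A).
\end{proof}

Let $m(K)$ be the least positive integer such that $h^-(K)\mid m(K)h^-(L)$ for all CM-fields
$L\supseteq K$.

\begin{cor}\label{C2}
We have $m(K)=4$ if and only if $K$ is exceptional. If $a(K)=0$, then $m(K)=1$. If $F$ has odd
narrow class number, then $m(K)=2$ in all remaining cases.
\end{cor}

\begin{proof}
By Theorem \ref{T1} and \eqref{E3}, it remains to find an $L$ with $\delta(L/K)<0$ when $\rho(F)=0$
and $S^+(K)$ contains some $\psi\ne1$. Note that $\chi\ne-1$ by Proposition \ref{P1}.d).

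Since $\psi$ has odd valuation at some prime, its conductor does not divide $4$. By Dirichlet's
theorem for ray classes, there are infinitely many totally positive prime elements
$\pi\equiv-1\bmod4$ that are inert in $F(\sqrt\psi\,)$. Take one that is unramified in $K$, and put
$K'=F(\sqrt{-\pi}\,)$ and $L=KK'$. Then $\nu(K')=0$, $z=0$ and $\eta_L=\pi$.

In $E=F(\sqrt{-\pi\chi}\,)$ we have $(\pi)=\fq^2$. The extension $E(\sqrt\psi\,)/E$ is totally real and
unramified, and $\fq$ is inert in it. So $\fq$ is not principal and $q(L)=0$. Now \eqref{E1} gives
$\delta(L/K)=-1$.
\end{proof}

\medskip\noindent{\bf Examples.}

1. Let $K$ be imaginary quadratic. Then $m(K)=1$ if and only if $h(K)$ is odd. We have $m(K)=4$ if and
only if the discriminant is a product $d_1d_2d_3$ of three prime discriminants such that either all
$d_i$ are negative, or $d_1<0<d_2,d_3$, the prime dividing $d_1$ is inert in $\Q(\sqrt{d_2}\,)$ and
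$\Q(\sqrt{d_3}\,)$, and the fundamental unit of $\Q(\sqrt{d_2d_3}\,)$ has norm $+1$. The field
$\Q(\sqrt{-21}\,)$ is of the first kind. The field $\Q(\sqrt{-7\cdot13\cdot17}\,)$ is of the second kind,
and there the factor $4$ is needed only for fields $L$ that are not abelian over $\Q$.

2. Let $K=\Q(\sqrt{-1},\sqrt{21}\,)$ and $L=K(\sqrt3\,)$. Here $\rho(F)=1$,
$K'=\Q(\sqrt{-3},\sqrt{-7}\,)$, $\nu(K')=-1$ and $z=0$. By \eqref{E1} and Theorem \ref{T1},
$\delta(L/K)=-1$.

3. Let $K=\Q(\sqrt{-6},\sqrt{-10}\,)$ and $L=K(\sqrt2\,)$. Here $\rho(F)=2$,
$K'=\Q(\sqrt{-3},\sqrt{-5}\,)$, $\nu(K')=0$ and $z=0$. Moreover $q(K)=1$, because
$(3+\sqrt{15}\,)^2/6$ is a unit. Again $\delta(L/K)=-1$.

\section{Real subfields of large narrow rank}

Once the narrow class group has $2$-rank greater than $3$, no correcting factor is needed, and each
extension of even degree contributes a growing power of $2$.

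\begin{thm}\label{T2}
Let $K=K_0\subseteq K_1\subseteq\dots\subseteq K_m=L$ be CM-fields, and let $\ell$ of the degrees
$(K_{i+1}:K_i)$ be even. Suppose that $K$ contains a totally real field $F_0$ with
$r=\rho(F_0)\ge3$. Then
$$2^{\ell(r-3)}\,h^-(K)\mid2h^-(L).$$
In particular, if $r\ge4$, then $h^-(K)\mid h^-(L)$ for every CM-field $L\supseteq K$.
\end{thm}

If $L/K$ is normal, we may take $\ell=\ord_2n$ by passing through the fixed field of a Sylow
$2$-subgroup. The proof uses two lemmas. The first is a count in the style of Golod and Shafarevich.

\begin{lem}\label{L3}
Let $M/F$ be an unramified biquadratic extension of totally real fields. Then
$\rho(M)\ge2\rho(F)-3$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the Galois group of the maximal unramified pro-$2$ extension of $F$, and put
$\rho=\rho(F)$. By the theorem of Shafarevich and Koch \cite[Theorem 11.3]{K}, the kernel $Z$ of
$H^2(\Gamma,\F_2)\to\prod_{v\mid\infty}H^2(F_v,\F_2)$ embeds into the dual of $V(F)$. So
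$\dim Z\le\rho$.

Let $I$ be the augmentation ideal of $P=\F_2[\Gal(M/F)]$. There is an exact sequence
$0\to\F_2\to I\to\F_2^2\to0$. It splits at the infinite places, since $M$ is totally real. So we
obtain an exact sequence
$$\F_2^2\to H^1(\Gamma,\F_2)\to H^1(\Gamma,I)\to H^1(\Gamma,\F_2)^2\to Z,$$
and $\dim H^1(\Gamma,I)\ge2\rho-2$. The map $H^1(\Gamma,I)\to H^1(\Gamma,P)=U(M)$ has a kernel of
dimension at most $1$.
\end{proof}

\begin{lem}\label{L4}
Let $L$ be a CM-field containing a totally real field $F_0$ with $r=\rho(F_0)\ge3$, and let $E=L^+$.
Then $\rho(E)\ge r-1$ and $\nu(L)\ge r-2$.
\end{lem}

\begin{proof}
Choose $F$ maximal with $F_0\subseteq F\subseteq E$ and $\rho(F)\ge r$. If $F=E$, apply Proposition
\ref{P1}.c). Otherwise let $Y$ be the group of radicals of $F$ that become trivial in $E$. The kernel
of $U(F)\to U(E)$ is $Y\cap U(F)$, and it is nontrivial because $\rho(E)<r$.

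A ramified $\psi\in Y$ would give $\rho(F(\sqrt\psi\,))\ge\rho(F)$, so $Y\subseteq U(F)$. By Lemma
\ref{L3} and maximality, $\dim Y=1$. Hence $\rho(F)=r$, $\rho(E)=r-1$, and $U(F)\to U(E)$ is onto.

If $L/E$ is ramified, then $\nu(L)\ge\rho(E)-1=r-2$. If not, then $L=KE$ for a CM-field $K$ with
$K^+=F$. Corollary \ref{C1} with $s=1$ then gives $\nu(L)\ge\nu(K)+r-3\ge r-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Refine the chain to a tower of steps. At least $\ell$ of these have even degree. By Corollary
\ref{C1}, steps of odd degree do not decrease $\nu$. By Lemma \ref{L4} and Proposition \ref{P1}.e), a
quadratic step increases $\nu$ by at least $\nu(K')-1\ge r-3$. By Lemma \ref{L4} and Corollary
\ref{C1}, a step of even degree with $s=0$ increases $\nu$ by at least $r-2$. Hence
$$\delta(L/K)\ge\nu(L)-\nu(K)-1\ge\ell(r-3)-1.$$
For the last claim, take $\ell=1$ if $n$ is even, and use Corollary \ref{C1} if $n$ is odd.
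\end{proof}

\begin{cor}\label{C3}
If $K$ contains a real quadratic field in which at least five primes ramify, then
$h^-(K)\mid h^-(L)$ for every CM-field $L\supseteq K$.
\end{cor}

\begin{cor}\label{C4}
Among all extensions $L/K$ of even degree with $\rho(K^+)=r$, the least value of $\delta(L/K)$ is $-2$
for $r=0$, $-1$ for $r=1,2$, and $r-4$ for $r\ge3$.
\end{cor}

\begin{proof}
The lower bounds come from Theorems \ref{T1} and \ref{T2}, and Examples 1--3 attain them for $r\le2$.
Let $r\ge3$. Choose primes $p_1\equiv p_2\equiv5$, $p_3\equiv7$ and $p_4\equiv\dots\equiv p_r\equiv1$
modulo $8$ such that, for $i\ne j$, we have $(p_i/p_j)=-1$ exactly when $2\in\{i,j\}$. For $r=3$ one
may take $5,13,31$. Put
$$D=p_1\cdots p_r,\qquad F=\Q(\sqrt D\,),\qquad K=F(\sqrt{-2p_1}\,),\qquad L=K(\sqrt{-1}\,).$$
Then $\rho(F)=r$, $K'=F(\sqrt{-1}\,)$ and $z=0$.

For a positive divisor $d$ of $D$ and $j\ne2$, the Hilbert symbol $(d,-D)_{p_j}$ is $-1$ if and only if
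exactly one of $p_j,p_2$ divides $d$. So only $d=1$ and $d=D$ are norms from $\Q(\sqrt{-D}\,)$. By
genus theory, the $2$-class group of that field is elementary of rank $r-1$. Proposition \ref{P1}.e)
gives $\nu(K')=r-2$.

The fundamental unit of $F$ has norm $+1$. As a radical it therefore equals a positive divisor $d\ne1$
of $2D$ that is a norm from $F$. The condition $(d,D)_p=1$ gives $p_3\nmid d$ for $p=2$, then
$p_2\nmid d$ for $p=p_3$, then $p_j\nmid d$ for $p=p_j$ with $j\ge4$, and finally $d=2p_1$ for $p=p_1$.
So $q(K)=1$.

We have $\eta_L=2$. Suppose that $2\xi^2$ is a unit of $E$. For each quadratic subfield $F'$ of $E$,
the element $2N_{E/F'}\xi$ is then a unit of norm $4N_{E/\Q}\xi$. Taking $F'=F$ shows that this norm is
$+1$. The fundamental unit of $F'=\Q(\sqrt{2p_1}\,)$ has norm $-1$, since $p_1\equiv5\bmod8$. So for
this field $2N_{E/F'}\xi$ is a square up to sign, and one of $\pm2$ is a norm from $E$ to $F'$. But $p_2$
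splits in $F'$, ramifies in $E$, and $(\pm2/p_2)=-1$. Hence $q(L)=0$, and \eqref{E1} gives
$\delta(L/K)=r-4$.
\end{proof}

\section{Extensions without quadratic subextensions}

For quadratic steps, $\delta(L/K)$ is given by \eqref{E1}. For all other steps the following criterion
decides divisibility. It extends the result for odd degree in \cite[Corollary 1]{L1} and
\cite[Corollary 29]{O1}.

\begin{thm}\label{T3}
Suppose that $L/K$ has no quadratic subextension. Then $h^-(K)\nmid h^-(L)$ if and only if all of the
following hold:
\begin{enumerate}
\item[1.] $n\equiv2\bmod4$, and $F$ has odd narrow class number;
\item[2.] $L/E$ is unramified, and $Q(L)=1$;
\item[3.] $\rho(E)$ equals the number $t$ of primes ramified in $K/F$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\delta(L/K)<0$. By \eqref{E3}, $b=0$, $k(L)=1$ and $a(K)\ge1$. Corollary \ref{C1} shows
that $n$ is even and $\rho(F)=0$, so $t\ge2$. By \eqref{E4}, $T_2$ is empty. Conditions 1 and 2 also
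imply that $n$ is even, $\rho(F)=0$, $k(L)=1$ and $T_2=\emptyset$. So we may assume these four facts in
both directions, and then $\delta(L/K)=b-1$.

Let $\pi_1,\dots,\pi_t$ be totally positive generators of odd powers of the primes ramified in $K/F$.
They remain independent radicals in $E$, and $\eta_L=\eta_K$ is a product of some of them. Lemma
\ref{L1} gives classes $x_i\in A(L)$ with $x_i^2=1$ and $N_{L/K}x_i=[\fP_i]^{n/2}$, whose images under
$\iota$ span a space of dimension $t-1$. If $4\mid n$, then $b\ge t-1$, which is incompatible with
$\delta(L/K)<0$.

Let $n\equiv2\bmod4$. The $[\fP_i]$ generate the $2$-torsion of $A(K)$, which has rank $t-1$. So the norm
maps the $2$-torsion of $A(L)$ onto that of $A(K)$, and $b=0$ if and only if $A(L)$ has rank $t-1$. The
primes ramified in $L/E$ are independent in $A(L)$ and lie in $\ker\iota$. So rank $t-1$ forces $L/E$ to
be unramified. In that case the rank is $\rho(E)-1$ by Proposition \ref{P1}.c).
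\end{proof}

A group of order $n\equiv2\bmod4$ has a subgroup of index $2$, so we obtain:

\begin{cor}\label{C5}
If $L/K$ is normal and has no quadratic subextension, then $h^-(K)\mid h^-(L)$.
\end{cor}

\medskip\noindent{\bf Remark.}
The constant $m(K)$ is determined by Corollary \ref{C2} when $\rho(F)=0$ and by Theorem \ref{T2} when
$\rho(F)\ge4$. For $\rho(F)=1,2,3$ we have shown that $m(K)\le2$ and that the value $2$ occurs. We have
no closed criterion for $m(K)=1$ in these three ranks, and no closed list of all pairs with denominator
exactly $2$ beyond the case of a single step.

\begin{thebibliography}{9}

\bibitem{HS} T. Hofmann, C. Sircana,
{\em Normal CM-fields with class number one},
arXiv:2011.12089

\bibitem{Ho} K. Horie,
{\em On a ratio between relative class numbers},
Math. Z. {\bf 211} (1992), 505--521

\bibitem{K} H. Koch,
{\em Galois Theory of $p$-Extensions},
Springer Verlag 2002

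\bibitem{L1} F. Lemmermeyer,
{\em Ideal class groups of cyclotomic number fields I},
Acta Arith. {\bf 72} (1995), 347--359; arXiv:1202.5777

\bibitem{L2} F. Lemmermeyer,
{\em Selmer groups and quadratic reciprocity},
Abh. Math. Sem. Univ. Hamburg {\bf 76} (2006), 279--293

\bibitem{O1} R. Okazaki,
{\em Inclusion of CM-fields and divisibility of relative class numbers},
Acta Arith. {\bf 92} (2000), 319--338

\bibitem{O2} R. Okazaki,
{\em On parities of relative class numbers of certain CM-extensions},
Adv. Stud. Pure Math. {\bf 30} (2001), 419--444

\end{thebibliography}
\end{document}
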